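\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\x}{\mathbf x}
\newcommand{\mean}[2]{\langle #1\rangle_{#2}}
\newcommand{\lexc}{\le_{\mathrm{exc}}}

\title{On Cauchy's estimate and Cartan's Second Main Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32H30; Secondary 30D35, 31A05}

\begin{document}

\begin{abstract}
H. Cartan's theorem of 1933 limits how closely a holomorphic curve in $\PP^n$
can approach a system of hyperplanes. P. Vojta and M. Ru obtained a more
general form of it in 1997 by estimating logarithmic derivatives, and in 2007
Vojta proved that form again from McQuillan's tautological inequality. This
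note gives a short, self-contained proof that needs neither tool. The Wronskian
is bounded by Cauchy's estimate on small discs, and the resulting loss is
controlled by comparing the integrals of a subharmonic function over two nested
discs.
\end{abstract}

\maketitle

Much of the value distribution theory of holomorphic curves rests on the
following result of H. Cartan \cite{Ca}. Hyperplanes in $\PP^n=\PP^n(\C)$,
$n\ge1$, are in \emph{general position} if any $n+1$ or fewer of their defining
linear forms are linearly independent. The sign $\lexc$ marks an inequality
that is valid for every $r\ge1$ outside some union of intervals whose lengths
have a finite sum.

\begin{theorem}[Cartan]\label{cartan}
Suppose that no hyperplane contains the image of the holomorphic curve
$f\colon\C\to\PP^n$. Then any hyperplanes $H_1,\dots,H_q$ in general position
satisfy
\[
 \sum_{j=1}^q m_f(H_j,r)\lexc (n+1)T_f(r)+O(\log^+T_f(r))+o(\log r).
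\]
\end{theorem}

Cartan's proof compares the Wronskian of $f$ with products of $n+1$ linear
forms. A second proof, through associated curves, is due to H. and J. Weyl
\cite{WW} and L. Ahlfors \cite{A}. In 1997, P. Vojta \cite{V1} and M. Ru
\cite{R} extended Cartan's argument to allow the set of hyperplanes to vary
from point to point. Vojta \cite{V2} later obtained this extension from
associated curves, flag varieties, and McQuillan's tautological inequality, in
order to bring out the analogy with Schmidt's Subspace Theorem.

The shortest earlier proof of the extension that I know is the one along
Cartan's lines; see \cite[\S3]{E2} for a compact account. Its algebra takes a
few lines, and the real work lies in the lemma on the logarithmic derivative,
which it needs for derivatives of all orders up to $n$. (The proof in \cite{V2}
rests on a geometric form of that lemma.) The usual proof of the lemma
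differentiates the Poisson--Jensen representation, bounds the number of zeros
and poles, integrates fractional powers of the singular terms, and applies
concavity of the logarithm; \cite[Lemma~2.3]{EXZ} is a recent version. Other
proofs estimate the area integral of a pulled-back metric, as in
\cite[\S5]{RS} and \cite{CDY}, and higher derivatives then require an
induction. Further care is needed to get $o(\log r)$ rather than $O(\log r)$.

The present proof keeps Cartan's algebra and does without all of these steps.
Cauchy's estimate already bounds the Wronskian of $g_0,\dots,g_n$ by a constant
times $\rho^{-n(n+1)/2}|g_0(z)\cdots g_n(z)|$, provided that each $|g_j(z)|$ is
replaced by its maximum on the disc of radius $\rho$ about $z$. It therefore
suffices to show that this replacement changes the mean of $\log|g_j|$ on
$|z|=r$ by only $O(1)$ when $\rho$ is about $T_f(r)^{-3}$. For a suitable
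choice of homogeneous coordinates, this follows from the sub-mean value
inequality. All orders of differentiation are treated together, and individual
zeros never have to be examined.

The result is the following. A bounded term is $o(\log r)$, so it contains
\cite[Thm.~0.2]{V2}. It also contains Theorem~\ref{cartan}, since
$N_W(r)\ge0$ for $r\ge1$.

\begin{theorem}\label{main}
Suppose that no hyperplane contains the image of the holomorphic curve
$f\colon\C\to\PP^n$. Let $W$ be the Wronskian of entire homogeneous coordinates
of $f$ without common zeros, and let $N_W(r)$ be the counting function of its
zeros. Given arbitrary hyperplanes $H_1,\dots,H_q$, with Weil functions
$\lambda_{H_j}$, let $J$ range over the subsets of $\{1,\dots,q\}$ that index
hyperplanes in general position. Then
\begin{multline*}
 \int_0^{2\pi}\max_J\sum_{j\in J}\lambda_{H_j}(f(re^{i\theta}))
   \frac{d\theta}{2\pi}\\
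 \lexc (n+1)T_f(r)-N_W(r)+\frac{3n(n+1)}2\log^+T_f(r)+O(1).\tag{0.2.1}
\end{multline*}
\end{theorem}

Only the proof is offered as new; for finer error terms see \cite{R}. Several
of its ingredients have a history. The use of the Wronskian is Cartan's, and
Lemma~\ref{borel} is a form of \'E. Borel's growth lemma \cite{B}. Working with
the subharmonic functions $\log|g_j|$ modulo a common harmonic function belongs
to the potential-theoretic method of A. Eremenko and M. Sodin \cite{ES},
\cite{E1}. The comparison of nested discs is the familiar device behind
Harnack's inequality and E. Nelson's proof of Liouville's theorem \cite{N}. The
nearest relatives of the estimate (3.1.2) below are the bounds for the mean of
$\log^+|g(z+w)/g(z)|$ in difference Nevanlinna theory \cite{HK}, \cite{CF},
\cite{CL}; see also \cite{ACK}. In particular, Y.-M. Chiang and X.-D. Luo
\cite{CL} let $w\to0$ and recover the lemma on the logarithmic derivative for
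functions of finite order. Those bounds are derived from the Poisson--Jensen
formula.

Section~1 contains the inequality for subharmonic functions. Section~2 chooses
the radii and the homogeneous coordinates, Section~3 estimates the Wronskian,
and Section~4 deduces Theorem~\ref{main}.

Throughout, $D(a,t)$ is the closed disc with center $a$ and radius $t$, $dA$ is
area measure, $|\cdot|$ is the Euclidean norm, and
\[
 \mean ur=\int_0^{2\pi}u(re^{i\theta})\frac{d\theta}{2\pi}.
\]
If $g\not\equiv0$ is an entire function, or a vector of entire functions, then
$\log|g|$ is subharmonic. Thus it obeys the maximum principle, its value at the
center of a disc is at most its area mean over the disc, and
$\mean{\log|g|}r$ is finite and nondecreasing for $r>0$. For scalar $g$,
Jensen's formula says that $\mean{\log|g|}r$ differs by a constant from the
counting function
\[
 N_g(r)=(\operatorname{ord}_0g)\log r
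   +\sum_{0<|a|\le r}(\operatorname{ord}_ag)\log\frac r{|a|}.
\]
Beyond this we use only Cauchy's estimate, Weierstrass's theorem on
approximation by trigonometric polynomials, and the fact that linearly
independent entire functions have a Wronskian that is not identically zero.

\section{An Inequality for Local Maxima}

\begin{lemma}\label{key}
Let $r,\delta,\rho>0$ and $s\ge r+\delta+2\rho$. Let $u=\log|g|$, where
$g\not\equiv0$ is entire and $|g|\le1$ on $D(0,s)$, and put
$u^*(z)=\max_{D(z,\rho)}u$. Then
\[
 \mean{u^*}r\le\Bigl(\frac{\delta}{\delta+\rho}\Bigr)^2\mean us .
\]
\end{lemma}

\begin{proof}
Let $z=re^{i\theta}$, and let $w\in D(z,\rho)$ be a point with $u(w)=u^*(z)$.
Then $D(z,\delta)\subseteq D(w,\delta+\rho)\subseteq D(0,s)$. Since $u$ is
subharmonic and $u\le0$ on these discs,
\[
 \pi(\delta+\rho)^2u^*(z)\le\int_{D(w,\delta+\rho)}u\,dA
 \le\int_{D(z,\delta)}u\,dA=\int_{D(r,\delta)}u(\zeta e^{i\theta})\,dA(\zeta).
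\]
Now average over $\theta$. By Tonelli's theorem the last integral becomes
$\int_{D(r,\delta)}\mean u{|\zeta|}\,dA(\zeta)$, which is at most
$\pi\delta^2\mean us$.
\end{proof}

\section{First Step of the Proof}

Let $f$ and $H_1,\dots,H_q$ be as in Theorem~\ref{main}. A \emph{lifting} of
$f$ is a holomorphic map
$\x=(x_0,\dots,x_n)\colon\C\to\C^{n+1}\setminus\{0\}$ that represents $f$.
Choose a linear form $L_j$ of norm $1$ defining $H_j$. Two Weil functions for
$H_j$ differ by a bounded function, so we may take $\lambda_{H_j}\circ f$ to be
\[
 \lambda_j=\log|\x|-\log|L_j(\x)|\ge0 .
\]
The functions
\[
 T_f(r)=\mean{\log|\x|}r-\log|\x(0)|,\quad
 m_f(H_j,r)=\mean{\lambda_j}r,\quad
 N_f(H_j,r)=N_{L_j(\x)}(r)
\]
are independent of the lifting and nonnegative for $r\ge1$, and the first and
third are nondecreasing. By Jensen's formula, applied with any one lifting,
there is a constant $c\ge0$ such that
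\[
 m_f(H_j,r)+N_f(H_j,r)\le T_f(r)+c\qquad(r\ge1,\ 1\le j\le q).\tag{2.1}
\]
For $r\ge1$ define
\[
 S(r)=T_f(r)+\sum_{j=1}^qN_f(H_j,r),\qquad
 k=\lfloor S(r)\rfloor+1,\qquad s=r+\frac3{k^2}.\tag{2.2}
\]
\setcounter{theorem}{2}

\begin{lemma}\label{borel}
We have $S(s)\lexc S(r)+1$.
\end{lemma}

\begin{proof}
Suppose that the inequality fails at $r$, and that $r'>r$ has the same value of
$k$. Then $S(r')<k\le S(r)+1<S(r+3/k^2)$, so $r'<r+3/k^2$. Hence the failures
with a given $k$ lie in an interval of length $3/k^2$, and
$\sum_k3/k^2<\infty$.
\end{proof}

\begin{lemma}\label{lift}
For each $s>0$ there is a lifting $\x$ of $f$ such that $\log|\x|\le0$ on
$D(0,s)$ and $\log|\x|\ge-1$ on the circle $|z|=s$.
\end{lemma}

\begin{proof}
Take any lifting $\mathbf y$. The function $\log|\mathbf y|$ is continuous, and
every real trigonometric polynomial has the form
$\operatorname{Re}P(se^{i\theta})$ with $P\in\C[z]$. By Weierstrass's theorem
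there is therefore a polynomial $P$ with
$\log|\mathbf y|\le\operatorname{Re}P\le\log|\mathbf y|+1$ on $|z|=s$. Put
$\x=e^{-P}\mathbf y$ and apply the maximum principle.
\end{proof}

\section{Main Step of the Proof}

Call $J\subseteq\{1,\dots,q\}$ \emph{independent} if the forms $L_j$, $j\in J$,
are linearly independent. Let $W(\x)=\det(\x,\x',\dots,\x^{(n)})$, which is not
identically zero by the hypothesis on $f$, and put
\[
 \Lambda=\max_{J\text{ independent}}\ \sum_{j\in J}\lambda_j,\qquad
 \Phi=\Lambda+\log|W(\x)|-(n+1)\log|\x| .
\]
Leibniz's rule gives $W(h\x)=h^{n+1}W(\x)$ for entire $h$. Hence $\Phi$ does
not depend on the lifting, and we are free to estimate it with a different
lifting for each $r$.

\begin{proposition}\label{step}
Let $r\ge1$, let $k$ and $s$ be as in \textup{(2.2)}, and assume that
$S(s)\le S(r)+1$. Then
\[
 \mean\Phi r\le\frac{3n(n+1)}2\log k+O(1),
\]
where the implied constant depends only on $c$ and $L_1,\dots,L_q$.
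\end{proposition}

\begin{proof}
Let $\x$ be the lifting given by Lemma~\ref{lift}, and put
\[
 \delta=k^{-2},\qquad\rho=k^{-3},\qquad
 u_j=\log|L_j(\x)|,\qquad u_j^*(z)=\max_{D(z,\rho)}u_j .
\]
Then $s\ge r+\delta+2\rho$, and $u_j\le0$ on $D(0,s)$. Each summand of $S$ is
nondecreasing, so each increases by at most $1$ between $r$ and $s$. By the
definition of $T_f$ and Jensen's formula, this gives
\[
 \mean{\log|\x|}r\ge\mean{\log|\x|}s-1\ge-2
 \qquad\text{and}\qquad
 \mean{u_j}s-\mean{u_j}r\le1.\tag{3.1.1}
\]

We first compare $u_j^*$ with $u_j$. By (2.1) and the bound
$T_f(s)\le S(s)\le k+1$,
\[
 0\le-\mean{u_j}s=m_f(H_j,s)-\mean{\log|\x|}s\le k+c+2 .
\]
Since $(\delta/(\delta+\rho))^2=(1+1/k)^{-2}\ge1-2/k$, Lemma~\ref{key} gives
$\mean{u_j^*}r\le(1-2/k)\mean{u_j}s$. Therefore
\[
 \mean{u_j^*-u_j}r\le\mean{u_j}s-\mean{u_j}r-\frac2k\mean{u_j}s
 \le1+\frac{2(k+c+2)}k\le2c+7.\tag{3.1.2}
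\]

Next we bound the Wronskian at a point $z$ with $|z|=r$. Let $J$ be
independent, and complete the forms $L_j$, $j\in J$, to a basis by adjoining
coordinate forms. Up to a nonzero constant factor depending only on this basis,
$W(\x)$ is the Wronskian of the functions $L_j(\x)$, $j\in J$, together with
certain coordinates $x_l$. Cauchy's estimate on $D(z,\rho)\subseteq D(0,s)$
gives
\[
 |(L_j(\x))^{(m)}(z)|\le m!\,\rho^{-m}e^{u_j^*(z)},\qquad
 |x_l^{(m)}(z)|\le m!\,\rho^{-m}\qquad(m\ge0).\tag{3.1.3}
\]
Each term in the expansion of the determinant involves each of the $n+1$
functions once and each order $m=0,\dots,n$ once. With $\nu=n(n+1)/2$, it
follows that
\[
 \log|W(\x)(z)|\le\sum_{j\in J}u_j^*(z)+3\nu\log k+C .
\]
There are finitely many $J$, so $C$ may be taken to depend only on
$L_1,\dots,L_q$.

Finally, $\lambda_j\le-u_j$ on $|z|=r$, because $\log|\x|\le0$ there, and
$u_j^*-u_j\ge0$ for every $j$. Add $\sum_{j\in J}\lambda_j$ to the last display
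and take the maximum over $J$. At all but finitely many points of the circle we
obtain
\[
 \Lambda+\log|W(\x)|\le\sum_{j=1}^q(u_j^*-u_j)+3\nu\log k+C .
\]
Taking means and using (3.1.1) and (3.1.2), we conclude that
\[
 \mean\Phi r\le3\nu\log k+C+q(2c+7)+2(n+1).\qedhere
\]
\end{proof}

\section{Conclusion of the Proof}

The integrand in (0.2.1) is at most $\Lambda+O(1)$. Indeed, a set $J$ in
general position with at most $n+1$ elements is independent. If $J$ is larger,
then at a given point keep the $n+1$ indices with the largest values of
$\lambda_j$. The corresponding forms are a basis, so the maximum of their
absolute values has a positive lower bound on the unit sphere. Thus the
smallest retained $\lambda_j$, and with it every discarded one, is at most a
constant depending only on $L_1,\dots,L_q$.

Now evaluate $\Phi$ with the fixed coordinates of Theorem~\ref{main}. Jensen's
formula gives
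\[
 \mean\Phi r=\mean\Lambda r+N_W(r)-(n+1)T_f(r)+O(1).
\]
By (2.1) we have $k\le(q+1)T_f(r)+qc+1$, so $\log k\le\log^+T_f(r)+O(1)$.
Lemma~\ref{borel} and Proposition~\ref{step} therefore yield
\[
 \mean\Lambda r\lexc(n+1)T_f(r)-N_W(r)+\frac{3n(n+1)}2\log^+T_f(r)+O(1),
\]
and Theorem~\ref{main} follows.\qed

\begin{remark}
The lemma on the logarithmic derivative, which was not used, comes out as a
by-product. Given a nonconstant meromorphic function $\varphi=x_1/x_0$, apply
Section~3 to $f=[x_0:x_1]$ and the two coordinate hyperplanes. For the lifting
chosen there, (3.1.2) and (3.1.3) give
$\mean{\log^+|x_l^{(m)}/x_l|}r\le3m\log k+O(1)$ for each $m$. By Leibniz's
rule, $\varphi^{(m)}/\varphi$ is a fixed polynomial in quotients of this kind.
Hence $\mean{\log^+|\varphi^{(m)}/\varphi|}r\lexc O(\log^+T_f(r))+O(1)$.
\end{remark}

\end{document}
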